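\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lam}{\ensuremath{\lambda^{\lightning}_{\oplus}}}
\newcommand{\spi}{\ensuremath{\mathsf{s}\pi}}
\newcommand{\bag}[1]{\Lbag #1\Rbag}
\newcommand{\oneb}{\mathtt{1}}
\newcommand{\esub}[2]{\langle\!\langle #1/#2\rangle\!\rangle}
\newcommand{\hsub}[2]{\{\!|#1/#2|\!\}}
\newcommand{\lab}[2]{\langle #1/#2\rangle}
\newcommand{\fail}{\mathtt{fail}}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\mfv}{\mathsf{mfv}}
\newcommand{\fn}{\mathsf{fn}}
\newcommand{\nf}{\mathsf{nf}}
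\newcommand{\unit}{\mathbf{unit}}
\newcommand{\red}{\longrightarrow}
\newcommand{\Red}{\Longrightarrow}
\newcommand{\leqv}{\equiv_\lambda}
\newcommand{\some}{\mathtt{some}}
\newcommand{\none}{\overline{\mathtt{none}}}
\newcommand{\close}{\mathtt{close}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\with}{{\binampersand}}
\newcommand{\may}{{\oplus}}
\newcommand{\parr}{\mathbin{\bindnasrepma}}
\newcommand{\fwd}[2]{[#1\leftrightarrow #2]}
\newcommand{\tr}[1]{\llbracket #1\rrbracket}
\newcommand{\enc}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\Snd}{\mathsf{Snd}}
\newcommand{\Rcv}{\mathsf{Rcv}}
\newcommand{\Abort}{\mathsf{Abort}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eM}{\mathbb{M}}
\newcommand{\eN}{\mathbb{N}}
\newcommand{\wt}{\widetilde}
\newcommand{\rn}[1]{\textup{\texttt{[#1]}}}

\title{A Short Correctness Proof for\\ Non-Deterministic Functions as Processes}
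\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Paulus, Nantes-Sobrinho and P\'erez encode \lam, a resource $\lambda$-calculus with non-determinism and failure, into the session-typed $\pi$-calculus \spi. We give a short, self-contained proof that such a correct encoding exists. We keep their protocol for bags and their session types, but use no intermediate calculus. Soundness and success sensitiveness are deduced from completeness, using two elementary facts: source expressions normalise, and processes whose names have at most two users have unique normal forms. The operational results hold for all expressions, typed or not, open or closed. We also give counterexamples to three details of the published formulation, and repair them.
\end{abstract}

\section*{Introduction}

Since Milner~\cite{Mil92}, translations of functions into processes have been used to explain evaluation as communication. Paulus, Nantes-Sobrinho and P\'erez~\cite{PNP23} carry this programme over to computations that branch and fail. In their calculus \lam, a function is applied to a \emph{bag} of resources. Evaluation records in a sum all the ways of handing out these resources, and it fails if there are too many or too few. Their main result is that \lam\ has a \emph{correct encoding} into the calculus \spi\ of Caires and P\'erez~\cite{CP17}: a translation that preserves types, is operationally complete and sound, and is sensitive to success.

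Their proof passes through a third calculus, with explicit sharing, which has its own semantics, type system and metatheory. The four criteria are then verified twice. For soundness, one follows the possible reduction sequences of a translated term, case by case. The later accounts of this result and of its extension that we know of~\cite{PNP21,Pau24} keep this architecture.

\paragraph{Contributions}
We prove the result with one translation and one simulation argument. From~\cite{PNP23} we take definitions only; every lemma that we use is proved here.
\begin{enumerate}
\item \textbf{A direct translation}, in which a sum over the labellings of a variable's occurrences replaces the calculus with sharing.
\item \textbf{Soundness and success sensitiveness as consequences of completeness.} These three properties need no typing assumption.
\end{enumerate}
The published formulation cannot be proved word for word, and we depart from it in three places.
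\begin{itemize}
\item Source reduction is taken modulo the congruence $\leqv$ of~\cite{PNP23}, as in the last soundness theorem of that paper. Without this, no translation meets the criteria (Remark~\ref{r:modulo}).
\item The original translation misses some source steps, so ours differs from it in a few clauses (Remark~\ref{r:original}).
\item When the empty type $\omega$ is used inconsistently, the original translation of a well-formed expression can be untypable (Example~\ref{e:omega}). We cover these expressions too, but for them our encoding consults the typing derivation (\S\ref{s:omega}). For all others it depends on the expression alone.
\end{itemize}

\paragraph{Organization}
After an informal outline (\S\ref{s:key}), we recall \lam\ (\S\ref{s:lambda}) and \spi\ (\S\ref{s:pi}) and prove the few facts that we need about each. The encoding and its correctness are in \S\ref{s:enc}. Earlier work is discussed in \S\ref{s:rw}, and \S\ref{s:concl} concludes.

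\section{Overview of Key Ideas}\label{s:key}

\paragraph{Labellings.}
Session names are linear, so the occurrences of a variable need distinct names. We name them in every possible way: the body of $\lambda x.\,x\bag{x}$ becomes $x_1\bag{x_2}+x_2\bag{x_1}$. No reduction copies or erases a free occurrence, so this operation commutes with reduction.

\paragraph{Idempotence.}
The axioms of \spi\ imply $P\oplus P\equiv P$. Hence we never have to count summands.

\paragraph{Failure.}
A term that already shows a failure on its way to the head is translated as an aborted process. The three failure rules of \lam\ then need no simulation. A mismatch that only appears at run time is detected by the bag protocol of~\cite{PNP23}.

\paragraph{Soundness from completeness.}
Every expression $\eM$ evaluates to some $\eN$ whose encoding $\enc{\eN}_u$ has no reductions. By completeness, $\enc{\eN}_u$ is a normal form of $\enc{\eM}_u$. Normal forms are unique, so every execution of $\enc{\eM}_u$ can be continued to $\enc{\eN}_u$. This is soundness. Since success is never lost along a reduction, it can be read off the same normal form.

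\section{\texorpdfstring{\lam}{The Source}: Resources, Non-Determinism and Failure}\label{s:lambda}

\subsection{Syntax and Reduction}
Terms, including the success constant $\checkmark$, are given by
\[ M,N ::= x \mid \lambda x.M \mid M\,B \mid M\esub{B}{x} \mid \fail^{\wt x} \mid \checkmark. \]
A \emph{bag} $B=\bag{N_1,\dots,N_k}$ is a multiset of $|B|=k$ terms, its \emph{resources}; the empty bag is $\oneb$. An \emph{expression} $\eM$ is a non-empty formal sum of terms. The superscript $\wt x$ is a multiset of variables, whose elements count as occurrences. We write $\fv(M)$ and $\mfv(M)$ for the set and the multiset of free variables, and $\#(x,M)$ for the number of free occurrences of $x$. Both $\lambda x.M$ and $M\esub{B}{x}$ bind $x$ in $M$. Bound variables are chosen distinct from each other and from free ones.

A \emph{frame} $C$ is $[\cdot]\,B$ or $[\cdot]\esub{B}{x}$. Every term is uniquely $C_1[\cdots C_n[H]\cdots]$, where $H$ is a variable, an abstraction, a $\fail$ term or $\checkmark$. These frames form its \emph{spine}. A substitution $M\esub{B}{x}$ is \emph{matched} if $\#(x,M)=|B|$, and \emph{mismatched} otherwise. A term is \emph{failing} if $H$ is a $\fail$ term or some substitution on its spine is mismatched. Otherwise $H$ is its \emph{head}. If $M$ has head $x$, then $M\hsub{N}{x}$ is $M$ with that one occurrence replaced by $N$.

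The reduction rules are
\[
\begin{array}{ll}
\rn{Beta} & (\lambda x.M)\,B\red M\esub{B}{x},\\[1mm]
\rn{Fetch} & M\esub{B}{x}\red \sum_{i=1}^k M\hsub{N_i}{x}\esub{B\setminus N_i}{x},\\[1mm]
\rn{Fail} & L\red \fail^{\mfv(L)}+\dots+\fail^{\mfv(L)}\qquad(|B|!\text{ summands}).
\end{array}
\]
In \rn{Fetch}, $M$ has head $x$, $B=\bag{N_1,\dots,N_k}$ and $\#(x,M)=k$. Rule \rn{Fail} gathers three rules of~\cite{PNP23}: $L$ is a mismatched $M\esub{B}{x}$, or $\fail^{\wt x}\,B$, or $\fail^{\wt x}\esub{B}{z}$ with $z\in\wt x$ or $B\neq\oneb$. Reduction applies to any summand, and $M\red\sum_i M_i$ implies $C[M]\red\sum_i C[M_i]$.

The congruence $\leqv$ is generated by
\[
\begin{array}{lll}
\rn{E1} & M\esub{\oneb}{x}\leqv M & x\notin\fv(M),\\
\rn{E2} & (M\,B')\esub{B}{x}\leqv (M\esub{B}{x})\,B' & x\notin\fv(B'),\\
\rn{E3} & M\esub{B'}{y}\esub{B}{x}\leqv M\esub{B}{x}\esub{B'}{y}\quad & x\neq y,\ x\notin\fv(B'),\ y\notin\fv(B).
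\end{array}
\]
Let $\Red$ be the reflexive and transitive closure of ${\red}\cup{\leqv}$. We write $\eM\Downarrow$ if $\eM\Red\eN$ for some $\eN$ that has a summand with head $\checkmark$.

\subsection{Labellings and Final Terms}
Let $\wt x=x_1,\dots,x_k$ be fresh, with $k=\#(x,M)$. A \emph{labelling} $\ell$ is a bijection from the free occurrences of $x$ in $M$ to $\wt x$, and $M^\ell$ is $M$ with these occurrences renamed accordingly. We put
\[ M\lab{\wt x}{x}=\textstyle\sum_\ell M^\ell . \]
For $k=0$ this is $M$. Labelling preserves the shape of the spine, the kind of head, and being failing.

\begin{lemma}[Occurrences]\label{l:occ}
Let $M\red\sum_i N_i$, or let $M\leqv N_1$ by one use of an axiom.
\begin{enumerate}
\item The free occurrences of $M$ are in bijection with those of each $N_i$. For every labelling $\ell$ of a free variable, $M^\ell$ rewrites to $\sum_i N_i^\ell$ by the same rule at the same position.
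\item If $M$ is failing, so is every $N_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) No rule copies or erases a free occurrence within a summand, and side conditions only concern variables bound in $M$.

(2) By (1), the substitutions around the rewritten subterm stay matched or mismatched. Rule \rn{Fail} leaves a $\fail$ term at the end of the spine. A \rn{Beta} or \rn{Fetch} redex is not failing, so if $M$ is failing, one of the frames around that redex is mismatched. The axioms only permute frames, without changing any count, or add or remove a matched one.
\end{proof}

A term is \emph{final} if it is failing, or its head is $\checkmark$ or a free variable, or its head is an abstraction and its spine has no application.

\begin{lemma}[Normalisation]\label{l:norm}
For every $\eM$ there is a sum $\eN$ of final terms with $\eM\Red\eN$.
\end{lemma}
\begin{proof}
Take a term that is not final; all substitutions on its spine are matched. If its head is a variable, this variable is bound on the spine, and \rn{Fetch} applies at the binder. Otherwise its head is an abstraction below some application. Then \rn{E2} moves the intervening substitutions outwards, and \rn{Beta} applies. In both cases, the number of applications plus the number of resources is smaller in every resulting summand.
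\end{proof}

\subsection{Well-formed Expressions}
Types are $\sigma,\tau::=\unit\mid\sigma^k\to\tau$ with $k\geq0$. The intersection $\sigma^0$ is the empty type $\omega$, whatever $\sigma$ is. Contexts contain assignments $x:\sigma^k$, and $\Gamma\wedge\Delta$ adds exponents. Well-formedness is defined by the following rules.
\begin{gather*}
\frac{}{x:\sigma^1\models x:\sigma}\qquad
\frac{\Gamma\models M:\tau}{\Gamma,x:\omega\models M:\tau}\qquad
\frac{\Gamma,x:\sigma^k\models M:\tau}{\Gamma\models\lambda x.M:\sigma^k\to\tau}\qquad
\frac{\Gamma_i\models N_i:\sigma\quad(1\le i\le k)}{\bigwedge_i\Gamma_i\models\bag{N_1,\dots,N_k}:\sigma^k}\\[2mm]
\frac{\Gamma\models M:\sigma^j\to\tau\quad\Delta\models B:\sigma^k}{\Gamma\wedge\Delta\models M\,B:\tau}\qquad
\frac{\Gamma,x:\sigma^j\models M:\tau\quad\Delta\models B:\sigma^k}{\Gamma\wedge\Delta\models M\esub{B}{x}:\tau}\qquad
\frac{\Gamma\models\eM:\tau\quad\Gamma\models\eN:\tau}{\Gamma\models\eM+\eN:\tau}
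\end{gather*}
In addition, ${}\models\checkmark:\tau$, and $\Gamma\models\fail^{\wt x}:\tau$ if the multiset $\wt x$ contains each variable as often as its exponent in $\Gamma$. By induction, the exponent of $x$ in $\Gamma$ is $\#(x,M)$ for each summand $M$. \emph{Well-typed} expressions are those derivable without $\fail$ and with $j=k$ throughout.

The translation of $\omega$ in~\cite{PNP23} takes a type $\sigma$ as a parameter. We call a derivation \emph{coherent} if such parameters can be chosen consistently: each $\omega$ can be written as some $\sigma^0$ so that all rule instances remain correct when $\sigma^0$ and $\tau^0$ are distinguished for $\sigma\neq\tau$. This is possible whenever no term of type $\omega\to\tau$ is applied to a non-empty bag, and so for all well-typed expressions. Indeed, take $\unit^0$ inside arrows, and annotate empty bags and unused variables as the surrounding rules demand.

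Erasing the exponents of a coherent derivation gives a \emph{simple typing}. This assigns types $s,t::=\unit\mid s\to t$ to variables and subterms, as follows. An occurrence has the type of its variable. If $x:s$ and $M:t$, then $\lambda x.M:s\to t$. If all resources of $B$ have type $s$, then $M\,B:t$ for $M:s\to t$, and $M\esub{B}{x}:t$ for $x:s$ and $M:t$. Summands have equal types, and $\fail^{\wt x}$ and $\checkmark$ may have any type.

\section{\texorpdfstring{\spi}{The Target}: Sessions with Non-Determinism}\label{s:pi}

\subsection{Syntax and Semantics}
Processes are given by
\begin{align*}
P,Q::={}&\zero\ \mid\ (P\,|\,Q)\ \mid\ (\nu x)P\ \mid\ P\oplus Q\ \mid\ \overline{x}(y).P\ \mid\ x(y).P\ \mid\ \fwd{x}{y}\ \mid\ \checkmark\\
{}\mid{}\ &x.\overline{\close}\ \mid\ x.\close;P\ \mid\ x.\overline{\some};P\ \mid\ x.\none\ \mid\ x.\some_{\wt w};P.
\end{align*}
Input and output both bind $y$. The order of the \emph{dependency list} $\wt w$ is immaterial. We write $\Abort(\wt w)$ for $w_1.\none\mid\dots\mid w_n.\none$.

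Structural congruence $\equiv$ includes $\alpha$-conversion. It makes $|$ associative and commutative with unit $\zero$, and $\oplus$ associative and commutative. Its other axioms are
\begin{gather*}
\fwd{x}{y}\equiv\fwd{y}{x},\qquad \zero\oplus\zero\equiv\zero,\qquad(\nu x)\zero\equiv\zero,\qquad(\nu x)(\nu y)P\equiv(\nu y)(\nu x)P,\\
((\nu x)P)\mid Q\equiv(\nu x)(P\mid Q)\ \ (x\notin\fn(Q)),\qquad
(\nu x)(P\mid(Q\oplus R))\equiv(\nu x)(P\mid Q)\oplus(\nu x)(P\mid R).
\end{gather*}
Unused restrictions can thus be dropped. In the last axiom, take $x$ fresh, or $P=\zero$, or $x$ fresh and $Q=R=\zero$. This gives
\begin{equation}\label{eq:laws}
P\mid(Q\oplus R)\equiv(P\mid Q)\oplus(P\mid R),\qquad(\nu x)(Q\oplus R)\equiv(\nu x)Q\oplus(\nu x)R,\qquad P\equiv P\oplus P.
\end{equation}
In operational statements we identify congruent processes. Reduction is the closure under $|$, $\nu$, $\oplus$ and $\equiv$ of
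\[
\begin{array}{lrcl}
\rn{Comm}&\overline{x}(y).P\mid x(y).Q&\red&(\nu y)(P\mid Q)\\
\rn{Close}&x.\overline{\close}\mid x.\close;P&\red&P\\
\rn{Some}&x.\overline{\some};P\mid x.\some_{\wt w};Q&\red&P\mid Q\\
\rn{None}&x.\none\mid x.\some_{\wt w};Q&\red&\Abort(\wt w)\\
\rn{Forw}&(\nu x)(\fwd{x}{y}\mid P)&\red&P\{y/x\}\qquad(x\neq y).
\end{array}
\]
We write $P\Downarrow$ if $P\red^*Q$ for some $Q$ that contains $\checkmark$ outside all prefixes.

\subsection{Type System}
Session types are $A,B::=\one\mid\bot\mid A\otimes B\mid A\parr B\mid\with A\mid\may A$. The dual $\overline A$ exchanges $\one$ with $\bot$, $\otimes$ with $\parr$, and $\with$ with $\may$ throughout $A$. Contexts are linear, and $\with\Delta$ is a context all of whose types begin with $\with$. The axioms are
\[
\zero\vdash\cdot\qquad\fwd{x}{y}\vdash x:A,y:\overline A\qquad x.\overline{\close}\vdash x:\one\qquad x.\none\vdash x:\with A,
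\]
and $\checkmark$ is assumed typable at any $u:\with A$. The rules are
\begin{gather*}
\frac{P\vdash\Delta,y:A\quad Q\vdash\Delta',x:B}{\overline x(y).(P\mid Q)\vdash\Delta,\Delta',x:A\otimes B}\qquad
\frac{P\vdash\Delta,y:A,x:B}{x(y).P\vdash\Delta,x:A\parr B}\qquad
\frac{P\vdash\Delta}{x.\close;P\vdash\Delta,x:\bot}\\[2mm]
\frac{P\vdash\Delta\quad Q\vdash\Delta'}{P\mid Q\vdash\Delta,\Delta'}\qquad
\frac{P\vdash\Delta,x:\overline A\quad Q\vdash\Delta',x:A}{(\nu x)(P\mid Q)\vdash\Delta,\Delta'}\qquad
\frac{P\vdash\with\Delta\quad Q\vdash\with\Delta}{P\oplus Q\vdash\with\Delta}\\[2mm]
\frac{P\vdash\Delta,x:A}{x.\overline{\some};P\vdash\Delta,x:\with A}\qquad
\frac{P\vdash\with\Delta,x:A\quad\wt w=\mathrm{dom}(\Delta)}{x.\some_{\wt w};P\vdash\with\Delta,x:\may A}
\end{gather*}

\subsection{Unique Normal Forms}
A \emph{thread} is a process whose outermost constructor is none of $\zero$, $|$, $\nu$, $\oplus$. A \emph{state} is a process $(\nu\wt x)(G_1\mid\dots\mid G_n)$ with $n\ge0$ threads $G_i$. We take states up to renaming of bound names, the order of threads and restrictions, unused restrictions, the orientation of forwarders, and $\equiv$ under prefixes. By~\eqref{eq:laws}, every process multiplies out to a sum of states. The two sides of each axiom of $\equiv$ give the same set of states. So processes up to $\equiv$ are the finite non-empty sets of states, with $\oplus$ as union.

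A \emph{redex} $r$ of a state $S$ is either a pair of threads that match one of the first four reduction rules, or a thread $\fwd{x}{y}$ with $x\neq y$ together with a chosen end $x$ that is restricted. Firing it gives a process $S/r$. By induction on the derivation of $P\red Q$:
\begin{equation}\label{eq:step}
P=\textstyle\bigoplus_i S_i\ \text{ and }\ Q=\bigoplus_i Q_i,\ \text{ where each $S_i$ is a state and each $Q_i$ is $S_i$ or some $S_i/r$.}
\end{equation}
The $S_i$ may contain repetitions. In particular, an unguarded $\checkmark$ survives every reduction. A process is \emph{inert} if none of its states has a redex.

The \emph{degree} of a name $x$ in a process is $0$ for $\zero$, additive over $|$, the maximum over $\oplus$, and unaffected by restrictions of other names. In a thread, it is the larger of two numbers: the number of free occurrences of $x$ outside the continuation, and the degree of $x$ in the continuation, if there is one. A process is \emph{binary} if free and restricted names have degree at most $2$ in their scopes, and names bound by an input or output have degree at most $1$.

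Being binary is invariant under $\equiv$, and it is preserved by reduction. Indeed, \rn{Comm} joins two scopes of degree at most $1$. In \rn{Forw}, the name $y$ loses the forwarder and gains at most the one other use of $x$. The remaining rules increase no degree.

\begin{lemma}[Unique Normal Forms]\label{l:unique}
Let $P$ be binary, and let $P\red^*R$ with $R$ inert. If $P\red^*Q$, then $Q\red^*R$.
\end{lemma}
\begin{proof}
The \emph{size} of a process counts threads and entries of dependency lists at all depths, taking the maximum over $\oplus$. It is invariant under $\equiv$, and $S/r$ is smaller than $S$. Define $\nf$ on binary processes by induction on size. On a sum of states it acts summand by summand. For a state $S$, let $\nf(S)=S$ if $S$ has no redex, and otherwise $\nf(S)=\nf(S/r)$ for some chosen redex $r$. Clearly $Q\red^*\nf(Q)$ for every binary $Q$. It suffices to show that reduction preserves $\nf$, for then $\nf(Q)=\nf(P)=\nf(R)=R$.

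We show this by induction on size. By~\eqref{eq:step}, it is enough to prove $\nf(S/r)=\nf(S/r')$ for distinct redexes $r,r'$ of a state $S$. By the induction hypothesis, this holds if $S/r=S/r'$, or if $S/r$ and $S/r'$ reduce to a common process.

Two synchronisations cannot share a thread, because three threads would then use the same name. So they commute. A synchronisation commutes with the firing of a forwarder, which only deletes another thread and renames. Finally, let $r$ fire $\fwd{x}{y}$ at $x$, and let $r'$ fire $\fwd{x'}{y'}$ at $x'$.
\begin{itemize}
\item If $x=x'$, then $x$ occurs in no third thread. Both firings replace the two threads by $\fwd{y}{y'}$.
\item If $x=y'$ and $y=x'$, both firings delete one copy of $\fwd{x}{y}$ and merge two restricted names. The results differ by a renaming.
\item Otherwise, each remains a redex after the other has fired. Both orders delete the same two threads and perform the same substitution.\qedhere
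\end{itemize}
\end{proof}

\section{A Correct Encoding}\label{s:enc}

\subsection{Encodability Criteria}
The following are the criteria of~\cite[Def.~5.1]{PNP23}, which go back to~\cite{Gor10,KPY19}, for source reduction modulo $\leqv$.

\begin{definition}\label{d:correct}
A translation $\enc{\cdot}_u$ is a \emph{correct encoding} if it satisfies:
\begin{enumerate}
\item \emph{Type preservation:} if $\eM$ is well-formed, then $\enc{\eM}_u$ is well-typed.
\item \emph{Completeness:} if $\eM\Red\eN$, then $\enc{\eM}_u\red^*\enc{\eN}_u$.
\item \emph{Soundness:} if $\enc{\eM}_u\red^*Q$, then $\eM\Red\eN$ and $Q\red^*\enc{\eN}_u$ for some $\eN$.
\item \emph{Success sensitiveness:} $\eM\Downarrow$ if and only if $\enc{\eM}_u\Downarrow$.
\end{enumerate}
\end{definition}

\begin{remark}\label{r:modulo}
In~\cite{PNP23}, source success is defined with plain reduction, while completeness ends with an arbitrary $\leqv$ step. No translation satisfies both. The term $T=((\lambda y.\checkmark)\esub{\oneb}{x})\,\oneb$ is irreducible and its head is not $\checkmark$. But $T\leqv T'=(\lambda y.\checkmark)\,\oneb$, and $T'$ succeeds. Completeness gives $\enc{T}_u\red^*\enc{T'}_u$, so $\enc{T}_u$ succeeds although $T$ would not.
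\end{remark}

\subsection{The Translation}
Call a term \emph{atomic} if each of its free variables occurs once. Figure~\ref{f:tr} defines $\tr{M}_u$ for atomic $M$ and fresh $u$, by induction on the size of $M$. We extend it to sums by $\tr{\sum_i M_i}_u=\bigoplus_i\tr{M_i}_u$, and we use these abbreviations:
\begin{itemize}
\item $x!\,P$ is $x.\overline{\some};P$, and $x?\,P$ is $x.\some_{\wt w};P$ where $\wt w$ lists $\fn(P)\setminus\{x\}$. The free names of $\tr{M}_u$ are $u$ and $\fv(M)$; for $M=\checkmark$ we count $u$ by convention.
\item $P[x:=N]$ is $(\nu x)(P\mid x?\,\tr{N}_x)$. For lists of equal length, $P[\wt x:=\wt N]$ iterates this operation. The order of the iteration does not matter up to $\equiv$.
\end{itemize}

\begin{figure}[t]
\hrule\medskip
If $M$ is failing, then $\tr{M}_u=\Abort(u,\fv(M))$. For all other terms:
\begin{align*}
\tr{x}_u&=x!\,\fwd{x}{u}\qquad\qquad\tr{\checkmark}_u=\checkmark\\
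\tr{\lambda x.M}_u&=u!\,u(z).\Rcv_z\big(\wt x;\tr{M\lab{\wt x}{x}}_u\big)\\
\tr{M\,B}_u&=\textstyle\bigoplus_{\wt N\text{ an ordering of }B}\,(\nu v)\big(\tr{M}_v\mid v?\,\overline v(z).(\Snd_z(\wt N)\mid\fwd{v}{u})\big)\\
\tr{M\esub{B}{x}}_u&=\tr{M\lab{\wt x}{x}}_u[\wt x:=\wt N]\qquad\text{for any ordering $\wt N$ of $B$}
\end{align*}
The two sides of the bag protocol, with $\varepsilon$ the empty list:
\begin{align*}
\Rcv_z(\varepsilon;P)&=z!\,\overline z(y).\big(y?\,y.\close;P\ \mid\ z.\none\big)\\
\Rcv_z(x,\wt x;P)&=z!\,\overline z(y).\big(y?\,y.\close;\zero\ \mid\ z!\,z?\,z(x).\Rcv_z(\wt x;P)\big)\\
\Snd_z(\varepsilon)&=z?\,z(y).\big(y!\,y.\overline{\close}\ \mid\ z?\,z.\none\big)\\
\Snd_z(N,\wt N)&=z?\,z(y).z?\,z!\,\overline z(x).\big(x?\,\tr{N}_x\ \mid\ (\Snd_z(\wt N)\mid y.\none)\big)
\end{align*}
\hrule
\caption{Translation of atomic terms.}\label{f:tr}
\end{figure}

The choice of $\wt N$ in the clause for substitutions is immaterial, because $M\lab{\wt x}{x}$ is symmetric in $\wt x$.

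For general expressions, reserve distinct names $x_{(1)},x_{(2)},\dots$ for each variable $x$. Let $\eM^\circ$ be obtained from $\eM$ by applying $\lab{x_{(1)},\dots,x_{(k)}}{x}$ to each summand $M$, for each of its free variables $x$, where $k=\#(x,M)$. This is a sum of atomic terms, and it is $\eM$ itself if $\eM$ is closed. The encoding is
\[ \enc{\eM}_u=\tr{\eM^\circ}_u. \]
In Figure~\ref{f:tr}, no prefix mentions a name twice. The two sides of a parallel composition share no free name, except in the form $(\nu x)(P\mid Q)$, where they share only $x$. Hence \emph{every $\enc{\eM}_u$ is binary}.

\begin{remark}\label{r:original}
The protocol $\Rcv$/$\Snd$ is that of~\cite{PNP23}. On closed terms, the composite translation of that paper differs from ours in three respects. It fixes one labelling, it aborts at once only on $\fail$ terms, and it runs the protocol for empty and for mismatched substitutions. The body of a mismatched substitution then sits under a prefix that never releases it. So the source step
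\[ ((\lambda x.x)\bag{\checkmark})\esub{\bag{\checkmark}}{z}\red x\esub{\bag{\checkmark}}{x}\esub{\bag{\checkmark}}{z} \]
is not simulated there, and some change is necessary.
\end{remark}

\subsection{Type Preservation}
Fix $K$ at least as large as every bag size, and every number of occurrences of a bound variable, in the expression at hand. Simple types are translated by
\begin{gather*}
\tr{\unit}=\with\one,\qquad\tr{s\to t}=\with\big(\overline{L_K(s)}\parr\tr{t}\big),\qquad\text{where}\\
L_n(s)=\may(\with\one\parr\may\with T_n(s)),\qquad T_0(s)=\one,\qquad T_{n+1}(s)=\may\tr{s}\otimes L_n(s).
\end{gather*}
These are the types of~\cite{PNP23}, with every intersection padded to length $K$. For a type $\sigma$ of a coherent derivation, $\tr{\sigma}$ is the translation of its erasure. The context $\tr{\Gamma}$ contains $x_{(i)}:\with\overline{\tr{\sigma}}$ for each $x:\sigma^k$ in $\Gamma$ and $1\le i\le k$.

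\begin{theorem}[Type Preservation]\label{t:types}
If $\Gamma\models\eM:\tau$ has a coherent derivation, then $\enc{\eM}_u\vdash\tr{\Gamma},u:\tr{\tau}$.
\end{theorem}
\begin{proof}
We first type the protocol. Omitting the argument $s$, we have
\[ \overline{L_n}=\with(\may\bot\otimes\with\may\overline{T_n})\qquad\text{and}\qquad\overline{T_{n+1}}=\with\overline{\tr{s}}\parr\overline{L_n}. \]
For all $n\ge k$:
\begin{enumerate}
\item[(a)] if $\tr{N_i}_x\vdash\with\Delta_i,x:\tr{s}$ for each $i$, then $\Snd_z(N_1,\dots,N_k)\vdash\with\Delta_1,\dots,\with\Delta_k,z:L_n$;
\item[(b)] if $P\vdash\with\Delta,x_1:\with\overline{\tr{s}},\dots,x_k:\with\overline{\tr{s}}$, then $\Rcv_z(x_1,\dots,x_k;P)\vdash\with\Delta,z:\overline{L_n}$.
\end{enumerate}
Both follow by induction on $k$. The prefixes on $z$ follow the connectives of its type from left to right, with $y:\with\one$ in (a) and $y:\may\bot$ in (b). For $k=0$, the final $z.\none$ takes the type $\with T_n$ or $\with\may\overline{T_n}$, whatever $n$ is. At each prefix `$?$', all other free names have $\with$-types, as its rule requires.

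Now let $M$ be atomic, of simple type $t$. We show by induction on its size that $\tr{M}_u$ is typed by $u:\tr{t}$ together with $x:\with\overline{\tr{s}}$ for each free variable $x:s$. All these types begin with $\with$, which settles failing terms and $\checkmark$. A variable is typed by the forwarder axiom. The labellings of a subterm are simply typed, with each label taking the type of its variable. They have the same free variables, so the rule for $\oplus$ types their sum. An abstraction is then typed by (b) with $n=K$, and a substitution by one cut for each resource. In an application with function type $s\to t$, item (a) gives the right component the type $v:\may(L_K(s)\otimes\overline{\tr{t}})=\overline{\tr{s\to t}}$. We conclude by a cut and the rule for $\oplus$.

Finally, the exponents in $\Gamma$ count occurrences. So every summand of $\eM^\circ$ is translated in the same context $\tr{\Gamma},u:\tr{\tau}$.
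\end{proof}

\subsection{Operational Correspondence: Completeness and Soundness}
From here on no types are involved. We begin with the only calculation about the protocol.

\begin{lemma}[Handshake]\label{l:hand}
Let $\wt x\subseteq\fn(P)$, and let $\wt N$ be atomic terms that share no free names with each other or with $P$. Let $H=(\nu z)(\Rcv_z(\wt x;P)\mid\Snd_z(\wt N))$, with $z$ fresh. If $\wt x$ and $\wt N$ have the same length, then $H\red^*P[\wt x:=\wt N]$. Otherwise $H\red^*\Abort(\fn(H))$.
\end{lemma}
\begin{proof}
By induction on $\wt x$. In every case, $H$ begins with \rn{Some} on $z$ and the communication of $y$.
\begin{itemize}
\item \emph{Both lists are empty.} \rn{Some} and \rn{Close} on $y$ release $P$. \rn{None} on $z$, with an empty dependency list, removes the rest.
\item \emph{Only $\wt x$ is empty.} \rn{None} on $z$ aborts $y$ and the free variables of $\wt N$. Then \rn{None} on $y$ aborts $\fn(P)$.
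\item \emph{Only $\wt N$ is empty.} \rn{Some} and \rn{Close} dispose of $y$. Then \rn{Some} and \rn{None} on $z$ abort $\fn(P)\setminus\wt x$.
\item \emph{The lists are $x,\wt x'$ and $N,\wt N'$.} Two \rn{Some} steps on $z$, the communication of $x$, and \rn{None} on $y$ lead to $H'[x:=N]$, where $H'$ is the handshake for $\wt x'$ and $\wt N'$. If the lengths agree, the induction hypothesis finishes the proof. If not, it gives $\Abort(\fn(H'))[x:=N]$. Since $x\in\fn(H')$, one \rn{None} step on $x$ then aborts $\fv(N)$.\qedhere
\end{itemize}
\end{proof}

We can treat the two kinds of frame together. Let $C[M]$ be an atomic application or matched substitution. Write $\U(C[M])$ for the right-hand side of its clause in Figure~\ref{f:tr}, even if $C[M]$ is failing. By~\eqref{eq:laws} and scope extrusion,
\begin{equation}\label{eq:frame}
\U(C[M])\equiv(\nu\wt z)\big(\tr{M^C}_w\mid W_C\big).
\end{equation}
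For an application, $M^C=M$ and $\wt z=w=v$. For a substitution, $M^C=M\lab{\wt x}{x}$, $\wt z=\wt x$ and $w=u$. The process $W_C$ does not depend on $M$. Each of its states consists of one thread $z?\cdots$ for each $z\in\wt z$.

\begin{lemma}[Frames]\label{l:frame}
$\U(C[M])\red^*\tr{C[M]}_u$.
\end{lemma}
\begin{proof}
The two sides are equal unless $M$ is failing. In that case $\tr{M^C}_w$ is, by idempotence, a single $\Abort$ process, which contains $z.\none$ for every $z\in\wt z$. In each state, one \rn{None} step for each $z$ leaves $\Abort(u,\fv(C[M]))$.
\end{proof}

\begin{lemma}[Head Substitution]\label{l:head}
Let $M$ and $N$ be atomic with no common free variable, and let the head of $M$ be a free variable $x$. Then $\tr{M}_u[x:=N]\red^*\tr{M\hsub{N}{x}}_u$.
\end{lemma}
\begin{proof}
By induction on the length of the spine. For $M=x$, use \rn{Some} and \rn{Forw}. For $M=C[M']$, the name $x$ is not free in $W_C$, so in~\eqref{eq:frame} we can move $[x:=N]$ inside, onto each summand of $\tr{M'^C}_w$. Labelling the variable bound by $C$ commutes with $\hsub{N}{x}$, as that variable is not free in $N$. The induction hypothesis therefore leads to $\U(C[M'\hsub{N}{x}])$, and Lemma~\ref{l:frame} concludes.
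\end{proof}

\begin{lemma}[Simulation]\label{l:sim}
Let $M$ be atomic.
\begin{enumerate}
\item If $M\leqv N$, then $\tr{M}_u\equiv\tr{N}_u$.
\item If $M\red\eN$, then $\tr{M}_u\red^*\tr{\eN}_u$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) it suffices to treat one use of an axiom. We prove both items by induction on the depth of the rewritten position. If $M$ is failing, then by Lemma~\ref{l:occ} and idempotence both sides are the same $\Abort$ process. This covers every use of \rn{Fail}. So assume that $M$ is not failing.

(1) By Lemma~\ref{l:occ}, $N$ is not failing either. At the root, \rn{E1} holds by definition. Axioms \rn{E2} and \rn{E3} exchange two frames, neither of which binds a variable in the bag of the other. In~\eqref{eq:frame} this is scope extrusion and distributivity. Below the root, apply the induction hypothesis to the immediate subterm that is rewritten, or to each of its labellings (Lemma~\ref{l:occ}).

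(2) There are three cases.

\emph{Rule \rn{Beta}, with $M=(\lambda x.M')\,B$.} For each ordering $\wt N$ of $B$, steps \rn{Some}, \rn{Comm} and \rn{Forw} on $v$ give
\[ (\nu z)\big(\Rcv_z(\wt x;\tr{M'\lab{\wt x}{x}}_u)\mid\Snd_z(\wt N)\big). \]
If $M'\esub{B}{x}$ is mismatched, Lemma~\ref{l:hand} leads to its translation. If it is matched, Lemma~\ref{l:hand} leads to $\U(M'\esub{B}{x})$, and Lemma~\ref{l:frame} applies. Idempotence merges the results for the different orderings.

\emph{Rule \rn{Fetch}, with $M=M'\esub{B}{x}$ and $B=\bag{N_1,\dots,N_k}$.} Split $M'\lab{\wt x}{x}$ as $\sum_i\eM_i$, where $\eM_i$ collects the labellings with head $x_i$. Then $\tr{M}_u\equiv\bigoplus_i\tr{\eM_i}_u[\wt x:=\wt N]$, and
\[ \eM_i\hsub{N_i}{x_i}=(M'\hsub{N_i}{x})\lab{\wt x\setminus x_i}{x}. \]
By Lemma~\ref{l:head} for $x_i$, the $i$-th summand reduces to $\U(M'\hsub{N_i}{x}\esub{B\setminus N_i}{x})$. Apply Lemma~\ref{l:frame}.

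\emph{A step in a frame, with $M=C[M']$ and $M'\red\sum_iM_i$.} Lemma~\ref{l:occ} and the induction hypothesis give $\tr{M'^C}_w\red^*\bigoplus_i\tr{M_i^C}_w$. By~\eqref{eq:frame}, $\tr{M}_u\red^*\bigoplus_i\U(C[M_i])$. Apply Lemma~\ref{l:frame} again.
\end{proof}

\begin{theorem}[Operational Completeness]\label{t:complete}
If $\eM\Red\eN$, then $\enc{\eM}_u\red^*\enc{\eN}_u$.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:occ}, a step from a summand of $\eM$ lifts to all its labellings in $\eM^\circ$. Apply Lemma~\ref{l:sim} to each of them, and iterate.
\end{proof}

\begin{lemma}[Final Terms]\label{l:final}
If $M$ is final, then $\enc{M}_u$ is inert. It contains an unguarded $\checkmark$ exactly when the head of $M$ is $\checkmark$.
\end{lemma}
\begin{proof}
Labellings of final terms are final, so it suffices to consider $\tr{M}_u$ for atomic $M$. If $M$ is failing, all threads have the form $x.\none$. Otherwise, unfold~\eqref{eq:frame} along the spine. Each state consists of threads $z?\cdots$ with $z$ restricted, and one further thread that translates the head. That thread is $\checkmark$, or $x!\cdots$ for a free variable $x$, or $u!\cdots$ for an abstraction, since then the spine has no application. There is no redex.
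\end{proof}

\begin{theorem}[Operational Soundness]\label{t:sound}
Let $\eN$ be a sum of final terms with $\eM\Red\eN$; one exists by Lemma~\ref{l:norm}. If $\enc{\eM}_u\red^*Q$, then $Q\red^*\enc{\eN}_u$.
\end{theorem}
\begin{proof}
The binary process $\enc{\eM}_u$ reduces to $\enc{\eN}_u$ by Theorem~\ref{t:complete}, and $\enc{\eN}_u$ is inert by Lemma~\ref{l:final}. Apply Lemma~\ref{l:unique}.
\end{proof}

\subsection{Success Sensitiveness}

\begin{theorem}[Success Sensitiveness]\label{t:success}
Let $\eN$ be a sum of final terms with $\eM\Red\eN$. The following are equivalent: \textup{(i)} $\eM\Downarrow$; \textup{(ii)} $\enc{\eM}_u\Downarrow$; \textup{(iii)} some summand of $\eN$ has head $\checkmark$.
\end{theorem}
\begin{proof}
A term with head $\checkmark$ is final, so (i) implies (ii) by Theorem~\ref{t:complete} and Lemma~\ref{l:final}. Suppose that $\enc{\eM}_u\red^*Q$ and that $Q$ has an unguarded $\checkmark$. By Theorem~\ref{t:sound}, $Q\red^*\enc{\eN}_u$. The $\checkmark$ survives, and Lemma~\ref{l:final} gives (iii). Finally, (iii) implies (i) by definition.
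\end{proof}

\subsection{The Empty Type}\label{s:omega}
It remains to obtain type preservation for derivations that are not coherent. Here the original claim fails.

\begin{example}\label{e:omega}
Let $a$ and $b$ both have type $\omega\to\unit$. The expression $a\bag{b}+b\bag{a}$ is well-formed, by the application rule with $j=0$. In the translation of $a\bag{b}$, the name for $a$ is forwarded to a name $v$. This name carries $z$, which carries a name that is forwarded to the name for $b$. So in any typing, the type for $a$ is strictly larger than the type for $b$. The other summand forces the opposite, and the rule for $\oplus$ requires a common context. Hence the translation is untypable, both in~\cite{PNP23} and in Figure~\ref{f:tr}.
\end{example}

The obstacle is a resource passed to a function that cannot use it, so we blank out such resources. Take any well-formedness derivation of $\eM$, and erase its exponents but keep $\omega$ in arrows. The result is a simple typing extended by two clauses:
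\begin{itemize}
\item $\lambda x.M:\omega\to t$ if $M:t$ and $x\notin\fv(M)$;
\item $M\,B:t$ if $M:\omega\to t$ and the resources of $B$ have a common type. We call such an application \emph{idle}.
\end{itemize}
A variable that is bound by a substitution but does not occur takes the type of the resources.

Such a typing is inherited along $\Red$. Surviving subterms keep their types, a new $\fail$ term takes the type of its redex, and \rn{Fetch} replaces a variable by a term of the same type. A \rn{Beta} step on an idle application creates a substitution for a variable that does not occur.

Let $\eM^\flat$ be $\eM$ with every resource $N$ of an idle application replaced by $\fail^{\mfv(N)}$.

\begin{theorem}\label{t:flat}
On well-formed expressions with a given derivation, and with typings inherited along $\Red$, the translation $\eM\mapsto\enc{\eM^\flat}_u$ satisfies all four criteria of Definition~\ref{d:correct}.
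\end{theorem}
\begin{proof}
Reading $\omega$ as $\unit$ gives a simple typing of $\eM^\flat$, because $\fail$ terms have every type. Free occurrences are unchanged. So the proof of Theorem~\ref{t:types} gives $\enc{\eM^\flat}_u\vdash\tr{\Gamma},u:\tr{\tau}$.

The map $\flat$ preserves the shape of the spine, the sizes of its bags and all occurrence counts of the remaining binders. Hence it preserves finality and the kind of head. It sends a use of an axiom to a use of that axiom or to an identity. It sends a reduction step to the same step, with one exception: \rn{Beta} on an idle application with a non-empty bag. There the reduct of $M^\flat$ and the image of the reduct of $M$ may differ in that bag. But both are failing and have the same free occurrences, so they have the same encoding.

By Theorem~\ref{t:complete}, $\eM\Red\eN$ therefore implies $\enc{\eM^\flat}_u\red^*\enc{\eN^\flat}_u$. The proofs of Theorems~\ref{t:sound} and~\ref{t:success} now apply to $\enc{(\cdot)^\flat}_u$ without change.
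\end{proof}

Theorems~\ref{t:types}, \ref{t:complete}, \ref{t:sound}, \ref{t:success} and~\ref{t:flat} give the main result.

\begin{corollary}
The well-formed expressions of \lam\ have a correct encoding into \spi\ that translates sums homomorphically. For coherent derivations the encoding is $\enc{\cdot}_u$, which depends on the expression alone. For arbitrary derivations it is $\enc{(\cdot)^\flat}_u$.
\end{corollary}

\begin{remark}[Compositionality]
Like the first translation of~\cite{PNP23}, Figure~\ref{f:tr} relabels subterms and counts occurrences. Apart from this, only its first line looks below the top constructor. That line makes the encoding invariant under $\leqv$. To avoid it, use $\Abort$ only for $\fail$ terms and mismatched substitutions themselves. This variant still has the other three properties, and it is complete in the form that $\eM\red^*\eN$ implies $\enc{\eM}_u\red^*\enc{\eN}_u$. The proofs change as follows.

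Typing is as before, and now $\U(C[M])=\tr{C[M]}_u$. In Lemma~\ref{l:sim}(2), a step at or below a mismatched substitution does not change the translation. The other uses of \rn{Fail} are the \rn{None} steps in the proof of Lemma~\ref{l:frame}. The proof of Lemma~\ref{l:sim}(1) still covers \rn{E1}, and \rn{E2} for matched substitutions, on the spine. These axioms suffice for Lemma~\ref{l:norm}, and \rn{Fail} and \rn{E1} take every failing term to a sum of $\fail$ terms. So $\enc{\eM}_u\red^*\enc{\eN}_u$ for a sum $\eN$ of final terms with $\eM\Red\eN$ and $\enc{\eN}_u$ inert. Lemma~\ref{l:unique} gives soundness. It also shows that $\enc{\eM}_u\Downarrow$ is equivalent to item (iii) of Theorem~\ref{t:success}, and hence to $\eM\Downarrow$.
\end{remark}

\section{Related Work}\label{s:rw}

\subsubsection*{Encodings of Resource Calculi}
The closest work is~\cite{PNP23}. The source calculus, the statement, the bag protocol and the padded session types are all theirs. An earlier, untyped encoding of a $\lambda$-calculus with multiplicities is due to Boudol and Laneve~\cite{BL00}. The result of~\cite{PNP23} is extended to unrestricted resources in~\cite{PNP21}, again through a calculus with sharing; see also~\cite{Pau24}. Translations for non-confluent choice are studied in~\cite{HPNP23,HNPP24}. Our sum over labellings is the multilinear substitution of Ehrhard and Regnier's resource calculus~\cite{ER08}, applied to a bag of fresh variables.

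\subsubsection*{Functions as Processes}
Accattoli~\cite{Acc13} gives a compact analysis of Milner's encoding through linear weak head reduction, in a setting without sums, failure or types. Equation~\eqref{eq:frame} and Lemma~\ref{l:head} follow the same idea: evaluation contexts become non-blocking process contexts.

\subsubsection*{Confluence and Simulation}
That a forward simulation into a deterministic target yields a backward one is familiar from compiler verification~\cite{Ler09}. Theorem~\ref{t:sound} is a version of this principle for confluent targets. Confluence of communication on linear channels goes back to Kobayashi, Pierce and Turner~\cite{KPT99}, and Caires and P\'erez~\cite{CP17} discuss confluence for their typed calculus. We prove Lemma~\ref{l:unique} directly, by Newman's argument~\cite{New42}, because we need it for untyped processes and for exactly this structural congruence.

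\section{Concluding Remarks}\label{s:concl}

\subsubsection*{Summary}
The correctness of the encoding rests on one protocol calculation, one simulation, and the uniqueness of normal forms. The calculus with sharing, its metatheory, and the case analysis of process executions are not needed.

\subsubsection*{Future Work}
Our proof of soundness uses both normalisation of the source and confluence of the target. It therefore does not apply as it stands to unrestricted resources~\cite{PNP21} or to non-confluent choice~\cite{HPNP23}. We also leave open whether a compositional translation that ignores derivations can preserve types for expressions such as the one in Example~\ref{e:omega}.

\end{document}
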